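\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\mP}{m_{\rm Pl}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\title{Softly broken conformal symmetry with higher curvature terms beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At one loop, Einstein gravity and $f(R)$ gravity correct the mass of a minimally coupled scalar only by terms proportional to that mass. We show that this property fails at two loops, and we compute the correction. The additive mass renormalization at first order in Newton's constant is obtained in closed form through two loops. The result holds for any gauge--Yukawa theory, any non-minimal couplings and any metric theory of gravity that can be expanded around flat spacetime. For minimal coupling it is the complete two loop gravitational correction. It is gauge independent, and it is the same in $f(R)$ gravity and in the scalar-tensor representation. At minimal coupling, the kernels for spin zero and spin two exchange differ by a sum of squared masses in which bosons and fermions enter with the \emph{same} sign. As a consequence, for a stable potential, the mass renormalization can be made independent of the theory of gravity \emph{if and only if} the scalars are free. Within the $f(R)$ class, conformal coupling postpones the dependence on $f$ to four loops at this order in Newton's constant, and we determine that coefficient as well.
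\end{abstract}

\section{Introduction}

Softly broken conformal symmetry addresses the gauge hierarchy problem with few new fields \cite{CLMN}. One assumes that a finite theory takes over at a physical scale $\Lambda$, and that the bare couplings cancel the quadratic divergences of the scalar masses, in the manner of Veltman \cite{Veltman}. The cancellation must hold for the sum of all loop orders. Since $\Lambda$ is close to the Planck scale, one needs to know what gravity adds to this sum.

Meissner, Nicolai and Plefka \cite{MNP} found that the one loop correction from Einstein gravity is proportional to the scalar mass matrix, and is therefore harmless. Chakraborty \cite{Chakraborty} extended this to $f(R)$ gravity and to its scalar-tensor representation, and suggested that the smallness of the masses is independent of the theory of gravity. Both calculations are for minimally coupled scalars at one loop.

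Several related results are known. Salvio and Strumia \cite{Agravity} obtained the one loop renormalization group equations of quadratic gravity with general matter. These contain an additive mass term that vanishes with the non-minimal coupling $\xi$. They also show that $\xi=0$ is not preserved by the running, and so they fix the leading logarithm at two loops. The one loop scalaron term and its suppression near conformal coupling are discussed in \cite{HillRoss,FHNR,Garces}. Hamada, Kawai and Oda \cite{HKO} observed by power counting that two loop diagrams with an internal graviton are of order $\Lambda^{4}/\mP^{2}$, but did not evaluate them. In Einstein gravity, the two loop effective action of a scalar \cite{Jadav} and the leading logarithms in its mass up to three loops \cite{Mysliaeva} have been studied in dimensional regularization, where no heavy scale runs in the loops. To our knowledge, the additive two loop term has not been computed for general matter and general higher curvature gravity.

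In this work we carry out that computation, and obtain three results.
\begin{itemize}
\item[(a)] The additive mass at first order in $G$ is given through two loops, with its finite parts, by Eqs.~\eqref{master}, \eqref{X2} and \eqref{X0}.
\item[(b)] For interacting scalars with a stable potential, no choice of $\xi$ makes this mass independent of the theory of gravity. The obstruction is the sum rule \eqref{sumrule}. It is a finite term, which cannot be obtained by iterating the one loop renormalization group.
\item[(c)] In $f(R)$ gravity, the dependence on $f$ generically starts at two loops for minimal coupling and at four loops for conformal coupling. The four loop coefficient is given in Eq.~\eqref{fourloop}.
\end{itemize}

Section~\ref{expansion} sets up the perturbative expansion. Section~\ref{mass} derives (a) and (b). Section~\ref{st} treats the scalar-tensor representation and derives (c). The matter loops are evaluated in Appendix~\ref{appA}, and Appendix~\ref{appB} confirms the sum rule directly in four dimensions.

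\emph{Notations and Conventions:} The signature is Euclidean, $\hbar=c=1$ and $\mP^{2}=1/(8\pi G)$. Indices $a,b,\ldots$ refer to spacetime and $A,B,\ldots$ to the real scalars, with $\phi X\phi\equiv\phi^{A}X_{AB}\phi^{B}$. Braces $\{\,,\}$ denote an anticommutator. Matter loops are computed in $d=4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale $\mu$. Conformal coupling corresponds to $\xi_{c}=(d-2)/[4(d-1)]$. The symbol $\alpha$ counts one quartic coupling, or two Yukawa or gauge couplings.

\section{Higher curvature gravity coupled with matter: Perturbative expansion}\label{expansion}

We take the matter sector to be a general renormalizable theory of real scalars, Weyl fermions and gauge fields,
\begin{align}\label{matter}
\mathcal{A}_{\rm m}=\int d^{4}x\sqrt{g}\,\Big[&\tfrac14\mathcal{F}^{r}_{ab}\mathcal{F}^{r\,ab}+\tfrac12D_{a}\Phi^{A}D^{a}\Phi^{A}+\tfrac12R\,\Phi\xi\Phi+\tfrac{1}{4!}\lambda_{ABCD}\Phi^{A}\Phi^{B}\Phi^{C}\Phi^{D}
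\nonumber\\
&+\bar\psi\gamma^{a}D_{a}\psi+\tfrac12\big(y^{A}_{ij}\Phi^{A}\psi_{i}\psi_{j}+{\rm h.c.}\big)\Big]~.
\end{align}
Here $D_{a}\Phi=(\partial_{a}+A^{r}_{a}T^{r})\Phi$. The real antisymmetric generators $T^{r}$ include the gauge couplings and commute with the symmetric matrix $\xi$. We have set the soft parameters to zero, since only corrections that survive in this limit can destabilize the hierarchy.

A constant background $\phi$ produces the mass matrices $(M_{S}^{2})_{AB}=\frac12\lambda_{ABCD}\phi^{C}\phi^{D}$, $M_{F}=y^{A}\phi^{A}$ and $(M_{V}^{2})^{rr'}=(T^{r}\phi)\cdot(T^{r'}\phi)$. Their traces define three symmetric matrices,
\begin{align}\label{SYC}
\tr M_{S}^{2}=\phi\sS\phi~,\qquad \tr M_{F}^{\dagger}M_{F}=\phi\sY\phi~,\qquad \tr M_{V}^{2}=\phi\sC\phi~.
\end{align}
Both $\sY$ and $\sC$ are positive semi-definite. The one loop Veltman condition in flat spacetime reads
\begin{align}\label{veltman}
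\sS-2\sY+3\sC=0~.
\end{align}

We write $g_{ab}=\delta_{ab}+h_{ab}$, and denote by $P^{(2)}$ the transverse traceless projector at momentum $k$. There are two quadratic invariants of linearized diffeomorphisms,
\begin{align}
H=k^{2}\,hP^{(2)}h~,\qquad \cR=\frac{R^{2}}{k^{2}}~,\qquad{\rm where}\quad R=(k^{2}\delta^{ab}-k^{a}k^{b})h_{ab}~.
\end{align}
Integration over $k$ is understood in all quadratic actions. To this order,
\begin{align}\label{curv}
\frac{R_{ab}R^{ab}}{k^{2}}=\frac{H}{4}+\frac{d\,\cR}{4(d-1)}~,\qquad
\frac{R_{abcd}R^{abcd}}{k^{2}}=H+\frac{\cR}{d-1}~,\qquad
\frac12\int\!\sqrt{g}\,R=-\frac{H}{8}+\frac{\xi_{c}}{2}\cR~.
\end{align}
Consider any covariant action for the metric that has flat spacetime as a solution. Its quadratic part is described by two form factors \cite{Stelle,BGKM},
\begin{align}\label{grav}
\mathcal{A}^{(2)}_{\rm grav}=\mP^{2}\left[\frac18F_{2}(k^{2})\,H-\frac{\xi_{c}}{2}F_{0}(k^{2})\,\cR\right]~,\qquad F_{2}(0)=F_{0}(0)=1~.
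\end{align}
The two functions are independent. One changes $F_{2}$ by inserting a function of $\Box$ between two Weyl tensors, and $F_{0}$ by inserting one between two Ricci scalars. Quadratic gravity has $F_{j}=1+k^{2}/M_{j}^{2}$ for $j=0,2$. For $f(R)$ gravity with $f(0)=0$ and $f'(0)=1$, one has $F_{2}=1$ and $F_{0}=1+k^{2}/M_{0}^{2}$, where $M_{0}^{2}=1/[3f''(0)]$.

We assume that $F_{j}>0$ for Euclidean momenta, and that $1/F_{j}$ decays faster than $k^{-4-\delta}$ for some $\delta>0$. If a theory does not supply this damping, we cut off the graviton momentum at $\Lambda$, as in \cite{MNP,Chakraborty}. Such a cutoff is a limit of covariant form factors. The matter sector is renormalized first, with its flat spacetime mass tuned to zero. If the matter has a physical cutoff of its own, this means that it lies well above the scale at which the graviton is damped.

Let $W[g]$ be the functional obtained by integrating out the matter fields in the background $\phi$. Its term quadratic in $h_{ab}$ is the two point function of the stress tensor, including contact terms. For $k\gg\phi$ it has an operator product expansion. The identity operator gives a term independent of $\phi$. Scalar operators of odd dimension cannot occur, because massless diagrams do not produce odd powers of $|k|$. The leading dependence on $\phi$ therefore comes from $\Phi^{A}\Phi^{B}$.

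The term of $W$ linear in $h_{ab}$ is $\langle T_{ab}\rangle$, and the Ward identity expresses the non-transverse part of the quadratic term through the same quantity. Since $\langle T_{ab}\rangle=\cO(\phi^{4})$, both are absent at order $\phi^{2}$. Thus, to all orders in $\alpha$,
\begin{align}\label{W}
W\big|_{\phi^{2}}=-\frac18\,\phi X_{2}(k^{2})\phi\;H+\frac{\xi_{c}}{2}\,\phi X_{0}(k^{2})\phi\;\cR+\cO(h^{3})~.
\end{align}
The kernels $X_{j}$ are the Wilson coefficients of the renormalized operator $\Phi^{A}\Phi^{B}$. They are computed by expanding the diagrams in $\phi$ before integration, dropping scaleless integrals, and renormalizing the operator \cite{GLT}.

At tree level the scalar responds to the curvature. Solving $(-\Box+\xi R)\Phi=0$ to first order gives
\begin{align}\label{response}
\Phi=\phi+s~,\qquad s=-\xi\phi\,\frac{R}{k^{2}}~.
\end{align}
The action on this solution is $\frac12\phi\xi\phi\int\!\sqrt{g}R-\frac12\phi\xi^{2}\phi\,\cR$, so that
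\begin{align}\label{tree}
X_{2}^{\rm tree}=\xi~,\qquad X_{0}^{\rm tree}=\xi-\frac{\xi^{2}}{\xi_{c}}=-\eta-\frac{\eta^{2}}{\xi_{c}}~,\qquad \eta\equiv\xi-\xi_{c}~.
\end{align}
For the one loop terms we define
\begin{align}
\lambda[Z]_{AB}=\lambda_{ABCD}Z_{CD}~,\qquad \zeta=\xi-\frac{1}{2(d-1)}=\eta+\frac{d-4}{4(d-1)}~,\qquad L=\ln\frac{k^{2}}{\mu^{2}}~,
\end{align}
together with the massless bubble, in $\overline{\rm MS}$ normalization,
\begin{align}
\cB=\int\frac{d^{d}p}{(2\pi)^{d}}\frac{1}{p^{2}(p+k)^{2}}=\frac{1}{16\pi^{2}}\left[\frac1\epsilon+2-L+\cO(\epsilon)\right]~.
\end{align}
The determinants are evaluated in Appendix~\ref{appA}. The result, exact in $d$, is
\begin{align}
X_{2}^{\rm loop}&=\cB\left[\frac{\sS+(d-3)\sY}{2(d-1)}+\frac{2d-9}{2}\,\sC\right]~,\label{X2bare}\\
X_{0}^{\rm loop}&=\frac{\cB}{\xi_{c}}\left[\frac12\{\zeta,\lambda[\eta]\}-\frac{d-3}{2}\lambda[\eta^{2}]+\zeta\sY\zeta-(d-1)\,\sC\Big(\zeta^{2}+(d-3)(\zeta-\eta)^{2}\Big)\right]~.\label{X0bare}
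\end{align}

\section{Effective action and mass renormalization at two loops}\label{mass}

Comparing Eqs.~\eqref{grav} and \eqref{W}, we see that the background replaces $\mP^{2}F_{j}$ by $\mP^{2}F_{j}-\phi X_{j}\phi$. The five spin two modes and the single spin zero mode then give the effective potential
\begin{align}
V_{\rm grav}=\frac12\int\frac{d^{4}k}{(2\pi)^{4}}\left[5\ln\left(1-\frac{\phi X_{2}\phi}{\mP^{2}F_{2}}\right)+\ln\left(1-\frac{\phi X_{0}\phi}{\mP^{2}F_{0}}\right)\right]+\cO(G^{2},\phi^{4})~.
\end{align}
The region $k\lesssim\phi$, where Eq.~\eqref{W} does not apply, contributes only at order $G\phi^{6}$. Writing $V_{\rm grav}=\frac12\phi\,\delta m^{2}\phi$ and $u=k^{2}$, we find
\begin{align}\label{master}
\delta m^{2}=-\frac{1}{16\pi^{2}\mP^{2}}\int_{0}^{\infty}du\,u\left[\frac{5X_{2}(u)}{F_{2}(u)}+\frac{X_{0}(u)}{F_{0}(u)}\right]~.
\end{align}
This holds at first order in $G$, at fixed $F_{j}$, and to all orders in $\alpha$. It does not depend on the gravitational gauge, because Eq.~\eqref{W} is transverse. It is also unchanged by redefinitions $h\to h+\cO(h^{2})$, because Eq.~\eqref{W} has no linear term.

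It remains to renormalize the kernels. In flat spacetime a scalar mass matrix obeys $m^{2}_{\rm bare}=m^{2}+\gamma_{m}[m^{2}]/(2\epsilon)$, with the standard one loop anomalous dimension
\begin{align}
16\pi^{2}\gamma_{m}[Z]=\lambda[Z]+\{\sY-3\sC,Z\}~.
\end{align}
The matrices $\eta$ and $X_{j}$ multiply the same operator, and are renormalized in the same way. Following Brown and Collins \cite{BrownCollins}, we subtract minimally in $\eta$,
\begin{align}\label{scheme}
\xi_{\rm bare}=\xi_{c}+\eta+\frac{\gamma_{m}[\eta]}{2\epsilon}~,\qquad X_{j}^{\rm bare}=X_{j}+\frac{\gamma_{m}[X_{j}]}{2\epsilon}~.
\end{align}
From now on $\xi=\frac16+\eta$ is the renormalized coupling. We also define
\begin{align}
\Sigma=\sS+\sY-3\sC~,\qquad \sN=\tfrac12\{\eta,\lambda[\eta]\}-\tfrac12\lambda[\eta^{2}]+\eta(\sY-3\sC)\eta~.
\end{align}
Since $\lambda[1]=2\sS$, we have $16\pi^{2}\gamma_{m}[1]=2\Sigma$. Similarly, $16\pi^{2}(\{\eta,\gamma_{m}[\eta]\}-\gamma_{m}[\eta^{2}])=2\sN$. Inserting Eq.~\eqref{scheme} into Eq.~\eqref{tree} then gives
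\begin{align}
X_{2}=\xi_{c}+\eta+X_{2}^{\rm loop}-\frac{\xi_{c}\Sigma}{16\pi^{2}\epsilon}~,\qquad
X_{0}=-\eta-\frac{\eta^{2}}{\xi_{c}}+X_{0}^{\rm loop}-\frac{\sN}{16\pi^{2}\epsilon\,\xi_{c}}~.
\end{align}
To first order in $\epsilon$ we have $\xi_{c}=\frac16(1-\epsilon/3)$ and $\zeta=\eta-\epsilon/6$. The square brackets in Eqs.~\eqref{X2bare} and \eqref{X0bare} become, respectively,
\begin{align}
\frac{\Sigma}{6}+\epsilon\left(\frac{\sS}{9}-\frac{2\sY}{9}-2\sC\right)~,\qquad
\sN+\epsilon\left(\lambda[\eta^{2}]+2\sC\eta^{2}-\frac{16\pi^{2}}{6}\gamma_{m}[\eta]\right)~.
\end{align}
All poles cancel, for every matrix $\eta$. This checks the calculation, since the counterterms were fixed in advance. The finite kernels are
\begin{align}
X_{2}&=\xi+\frac{3\sS+\sY-19\sC-\Sigma L}{96\pi^{2}}+\cO(\alpha^{2})~,\label{X2}\\
X_{0}&=\xi(1-6\xi)-\gamma_{m}[\eta]+\frac{3}{8\pi^{2}}\Big[(2-L)\sN+\lambda[\eta^{2}]+2\sC\eta^{2}\Big]+\cO(\alpha^{2})~.\label{X0}
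\end{align}

Both kernels are linear in $\ln u$. The theory of gravity therefore enters through only four numbers, $\Lambda_{j}$ and $\mu_{j}$, defined by
\begin{align}
\Lambda_{j}^{4}=\int_{0}^{\infty}\frac{u\,du}{F_{j}(u)}~,\qquad \int_{0}^{\infty}\frac{u\,du}{F_{j}(u)}\ln\frac{u}{\mu_{j}^{2}}=0~.
\end{align}
In terms of these, the mass renormalization through two loops is
\begin{align}\label{result}
\delta m^{2}=-\frac{5\Lambda_{2}^{4}\,X_{2}(\mu_{2}^{2})+\Lambda_{0}^{4}\,X_{0}(\mu_{0}^{2})}{16\pi^{2}\mP^{2}}~.
\end{align}
For example, the ghost free form factors $F_{j}=\exp(u/M_{j}^{2})$ give $\Lambda_{j}=M_{j}$ and $\mu_{j}^{2}=e^{1-\gamma_{E}}M_{j}^{2}$, where $\gamma_{E}$ is Euler's constant.

\subsection{Minimal coupling}

At $\xi=0$ the one loop part of Eq.~\eqref{result} vanishes for all $F_{j}$, in agreement with \cite{MNP,Chakraborty}. Since $\xi$ runs, we allow $\xi=\cO(\alpha)$ at the next order. We may then set $\eta=-1/6$ in the loop terms, so that $\sN=\Sigma/36$ and
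\begin{align}\label{X0min}
X_{0}=\xi+\frac{6\sS+4\sY-10\sC-\Sigma L}{96\pi^{2}}+\cO(\alpha^{2})~.
\end{align}
The mass renormalization becomes
\begin{align}\label{minimal}
\delta m^{2}=-\frac{(5\Lambda_{2}^{4}+\Lambda_{0}^{4})\,\xi}{16\pi^{2}\mP^{2}}
-\frac{1}{6(16\pi^{2})^{2}\mP^{2}}\bigg[&5\Lambda_{2}^{4}\Big(3\sS+\sY-19\sC-\Sigma\ln\frac{\mu_{2}^{2}}{\mu^{2}}\Big)
\nonumber\\
&+\Lambda_{0}^{4}\Big(6\sS+4\sY-10\sC-\Sigma\ln\frac{\mu_{0}^{2}}{\mu^{2}}\Big)\bigg]~.
\end{align}
The running $d\xi/d\ln\mu=-\Sigma/(48\pi^{2})$ cancels the explicit dependence on $\mu$.

Eq.~\eqref{minimal} is the \emph{complete} additive gravitational correction at two loops. Indeed, a two loop mass term is of order $\alpha^{2}$, $G\alpha$ or $G^{2}$. The first belongs to flat spacetime. The last vanishes, because at $\alpha=\xi=0$ the action is invariant under constant shifts of $\Phi$.

The correction is not proportional to any soft mass. For couplings of order one and $\Lambda_{0}\sim\Lambda_{2}$, it generates a mass of order $\Lambda_{2}^{2}/(16\pi^{2}\mP)$. This exceeds the electroweak scale once $\Lambda_{2}$ is above roughly $10^{11}$ GeV.

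\subsection{Dependence on the theory of gravity}

One may ask whether a suitable $\xi$, or a further condition on the matter couplings, removes the correction for all theories of gravity at once. Subtracting Eq.~\eqref{X2} from Eq.~\eqref{X0min}, we obtain for $\xi=\cO(\alpha)$ the sum rule
\begin{align}\label{sumrule}
\phi\,(X_{0}-X_{2})\,\phi=\frac{\tr M_{S}^{2}+\tr M_{F}^{\dagger}M_{F}+3\tr M_{V}^{2}}{32\pi^{2}}+\cO(\alpha^{2})~.
\end{align}
It is independent of $k$, $\mu$ and $\xi$. It is also independent of the subtraction scheme, since a shift of $\xi$ of order $\alpha$ moves both kernels equally. In contrast with Eq.~\eqref{veltman}, fermions enter with the same sign as bosons. This has the following consequence.

\emph{Let the quartic potential be non-negative. There exists a coupling $\xi$, given as a power series in the matter couplings, for which $\delta m^{2}$ is the same in all theories of gravity, if and only if the scalars have no quartic, Yukawa or gauge interactions.}

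For free scalars, $\xi=0$ works by shift symmetry. Conversely, suppose that $\delta m^{2}$ is independent of the $F_{j}$, and apply Eq.~\eqref{result} to $F_{j}=\exp(u/M_{j}^{2})$. Each of its two terms has the form $M_{j}^{4}(a+b\ln M_{j})$, and $M_{0}$ and $M_{2}$ are independent. Hence $X_{2}$ and $X_{0}$ both vanish through order $\alpha$. At order zero, $X_{2}=0$ forces $\xi=\cO(\alpha)$. The sum rule then applies and requires
\begin{align}
\sS+\sY+3\sC=0~.
\end{align}
Now take the trace. The quantity $\tr\sS=\frac12\lambda_{AABB}$ is a positive multiple of the average of the potential over the unit sphere. The quantities $\tr\sY$ and $\tr\sC$ are the sums of the squared moduli of the entries of $y^{A}$ and $T^{r}$. All three are non-negative, so all three vanish. Therefore $\lambda_{ABCD}$, $y^{A}$ and $T^{r}$ vanish, as claimed.

When the Veltman condition \eqref{veltman} holds, the sum rule simplifies to
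\begin{align}
X_{0}-X_{2}=\frac{3\sY}{32\pi^{2}}~.
\end{align}
For a Higgs doublet whose Yukawa couplings are dominated by the top quark, this equals $9y_{t}^{2}/(32\pi^{2})$. Extra bosons introduced to satisfy Eq.~\eqref{veltman} do not change this value.

The mechanism can still be implemented in any \emph{given} theory of gravity. Since $5\Lambda_{2}^{4}+\Lambda_{0}^{4}>0$, exactly one $\xi$ of order $\alpha$ makes Eq.~\eqref{minimal} vanish. Its value depends on the gravitational form factors.

\subsection{Quadratic gravity and f(R) gravity}

Take $F_{j}=1+u/M_{j}^{2}$, with a cutoff $\Lambda\gg M_{j}$. Set $\mu=\Lambda$ and write $X_{j}=a_{j}-b_{j}L$. The matrices $a_{j}$ are Eqs.~\eqref{X2} and \eqref{X0} at $L=0$, while $b_{2}=\Sigma/(96\pi^{2})$ and $b_{0}=3\sN/(8\pi^{2})$. With $\ell_{j}=\ln(\Lambda^{2}/M_{j}^{2})$, the only non-elementary integral is
\begin{align}
\int_{0}^{\Lambda^{2}}\frac{\ln(u/\Lambda^{2})}{u+M_{j}^{2}}\,du={\rm Li}_{2}\Big(-\frac{\Lambda^{2}}{M_{j}^{2}}\Big)=-\frac{\ell_{j}^{2}}{2}-\frac{\pi^{2}}{6}+\cO\Big(\frac{M_{j}^{2}}{\Lambda^{2}}\Big)~.
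\end{align}
Up to terms that vanish at large $\Lambda$, Eq.~\eqref{master} gives
\begin{align}\label{quadratic}
\delta m^{2}=-\sum_{j=0,2}\frac{2j+1}{16\pi^{2}\mP^{2}}\left[(a_{j}+b_{j})M_{j}^{2}\Lambda^{2}-M_{j}^{4}\left(a_{j}\ell_{j}+\frac{b_{j}}{2}\ell_{j}^{2}+\frac{\pi^{2}}{6}b_{j}\right)\right]~.
\end{align}
If $F_{j}=1$, the square bracket is replaced by $(2a_{j}+b_{j})\Lambda^{4}/4$. This applies to $j=2$ in $f(R)$ gravity, and to both spins in Einstein gravity.

The first term of Eq.~\eqref{quadratic} is a quadratic divergence of gravitational origin, and it is present at $\xi=0$. The one loop logarithm is proportional to $5\xi M_{2}^{4}+\xi(1-6\xi)M_{0}^{4}$. It agrees with \cite{Agravity}, where $M_{j}^{2}=f_{j}^{2}\mP^{2}/2$ and $\xi$ has the opposite sign.

\section{Mass renormalization in the scalar-tensor representation}\label{st}

We now turn to $f(R)$ gravity with $f''(0)>0$. Introduce the usual auxiliary field $\chi$, and set $g_{ab}=e^{2\sigma}\bar g_{ab}$ with $e^{-2\sigma}=f'(\chi)$ \cite{Chakraborty}. The gravitational action becomes the Einstein--Hilbert action for $\bar g_{ab}$, plus a scalaron action whose quadratic part is $3\mP^{2}(k^{2}+M_{0}^{2})\sigma^{2}$.

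Matter couples to $h_{ab}=\bar h_{ab}+2\sigma\delta_{ab}+\ldots$. The omitted nonlinear terms do not contribute, since Eq.~\eqref{W} has no linear term. The mixed term $\bar h\sigma$ does not contribute at first order in $G$, since there is no mixed propagator. For the scalaron alone $H=0$ and $R=6k^{2}\sigma$, so
\begin{align}\label{Wsigma}
W\big|_{\phi^{2}\sigma^{2}}=3k^{2}\sigma^{2}\,\phi X_{0}\phi~.
\end{align}
The graviton and scalaron loops, with a common cutoff, add up to
\begin{align}
\delta m^{2}=-\frac{1}{16\pi^{2}\mP^{2}}\int_{0}^{\Lambda^{2}}du\,u\left[5X_{2}+X_{0}-\frac{u}{u+M_{0}^{2}}X_{0}\right]~.
\end{align}
Since $1-u/(u+M_{0}^{2})=1/F_{0}$, this is exactly Eq.~\eqref{master}. With the matter sector defined by the same renormalized $W[g]$, the additive masses in the two representations therefore agree to all orders in $\alpha$. The coefficients that differ between the representations in \cite{Chakraborty} multiply the soft mass in the off-shell potential, and do not enter here.

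All dependence on $f$ is carried by $X_{0}$. At tree level this kernel vanishes for $\xi=0$ and for $\xi=1/6$. Near $\xi=0$, the logarithm in Eq.~\eqref{X0min} cannot be cancelled by a constant. The mass then depends on $f$ at two loops whenever $\Sigma\neq0$.

At $\xi=1/6$, the whole one loop kernel \eqref{X0} vanishes. The scalaron then couples to matter only through the trace anomaly, a fact used for reheating in \cite{Gorbunov}. To find the first non-zero term we use the trace identity \cite{BrownCollins,JackOsborn},
\begin{align}\label{trace}
\Theta\equiv\frac{1}{\sqrt g}\frac{\delta\mathcal{A}_{\rm m}}{\delta\sigma}=-\beta^{I}[O_{I}]-3\Box[\Phi\hat\eta\Phi]-\tfrac12R\,[\Phi\beta_{\xi}\Phi]~.
\end{align}
It holds up to equations of motion and purely geometric terms. Here $[O_{I}]$ is the renormalized derivative of the Lagrangian with respect to a gauge, Yukawa or quartic coupling, and $\hat\eta=\eta+\cO(\alpha)$. Divergences of flavour currents are absorbed in $\beta^{I}$, which leaves the one loop beta functions unchanged.

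Fix a momentum $k_{0}$, and choose $\eta=\cO(\alpha)$ such that $X_{0}(k_{0}^{2})=0$. This can be done uniquely, order by order, because $X_{0}^{\rm tree}=-\eta+\cO(\eta^{2})$.

We first show that this choice gives $\hat\eta=\cO(\alpha^{2})$. Take the expectation value of Eq.~\eqref{trace} at order $\sigma\phi^{2}$. The first term vanishes at tree level and so is $\cO(\alpha^{2})$. The last term is also $\cO(\alpha^{2})$, since $\beta_{\xi}=\gamma_{m}[\eta]+\cO(\alpha^{2})$. On the solution $\Phi=(1-\sigma)\phi$, the middle term equals $-6k^{2}\sigma\,\phi\hat\eta\phi$. Comparison with Eq.~\eqref{Wsigma} gives $X_{0}=-\hat\eta+\cO(\alpha^{2})$, and the claim follows.

Next, at second order $W=-\frac12\sigma^{2}\langle\Theta\Theta\rangle$, up to contact terms. The contact terms are polynomial in $k$ and add only a constant to $X_{0}$. In flat spacetime, the operators in $\Theta$ have coefficients of the following orders:
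\begin{align}
\mathcal{F}^{2}:\ \alpha~,\qquad \Phi\psi\psi:\ \alpha^{3/2}~,\qquad \Phi^{4}\ {\rm and}\ \Box\Phi^{2}:\ \alpha^{2}~.
\end{align}
Attaching $\mathcal{F}^{2}$ to scalars or fermions costs at least one more power of $\alpha$. Through order $\alpha^{3}\phi^{2}$, only two diagrams therefore remain. They are the fermion bubble between two Yukawa operators, and the massive vector bubble between two operators $\mathcal{F}^{2}$.

Let a dot denote the one loop derivative with respect to $\ln\mu$. We define
\begin{align}
\sY^{\beta}_{AB}={\rm Re}\tr\big(\dot y^{A\dagger}\dot y^{B}\big)~,\qquad \sC^{\beta}=-\dot T^{r}\dot T^{r}~.
\end{align}
Here $\dot T^{r}=(\dot e/e)T^{r}$ for a gauge factor with coupling $e$, and we assume no abelian kinetic mixing. Write $16\pi^{2}\langle\Theta\Theta\rangle=\int dt\,\varrho(t)/(t+k^{2})$, up to subtractions. A pair of identical particles of mass $m$ contributes $\varrho=\frac12v\sum|{\rm amplitude}|^{2}$, where $v=\sqrt{1-4m^{2}/t}$.

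For the fermions the spin sum is $2t\,\phi\sY^{\beta}\phi$. For a vector, the amplitude is $2(\dot e/e)[(p_{1}\cdot p_{2})(\varepsilon_{1}\cdot\varepsilon_{2})-(p_{1}\cdot\varepsilon_{2})(p_{2}\cdot\varepsilon_{1})]$ up to a sign, which gives
\begin{align}
\varrho=(\dot e/e)^{2}\,v\,(t^{2}-4m^{2}t+6m^{4})=(\dot e/e)^{2}\big(t^{2}-6m^{2}t+\ldots\big)~.
\end{align}
The term of order $\phi^{2}$ in $\varrho$ is thus $t\,\phi(\sY^{\beta}-6\sC^{\beta})\phi$. The dispersion integral turns $t$ into $k^{2}\ln k^{2}$. Using Eq.~\eqref{Wsigma}, we arrive at
\begin{align}\label{fourloop}
X_{0}(k^{2})=-\frac{\sY^{\beta}-6\sC^{\beta}}{96\pi^{2}}\,\ln\frac{k^{2}}{k_{0}^{2}}+\cO(\alpha^{4})~.
\end{align}
The coefficient can be checked against Appendix~\ref{appA}. In $d$ dimensions the couplings run classically, with $\dot y=-\epsilon y$ and $\dot e=-\epsilon e$. The same two bubbles then predict $X_{0}^{\rm loop}=\frac16\epsilon^{2}\cB\,(\sY-6\sC)$ to leading order in $\epsilon$. This is Eq.~\eqref{X0bare} at $\eta=0$.

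Eq.~\eqref{fourloop} is of three loop order in the matter sector, and the graviton adds one more loop. Thus, at first order in $G$, \emph{a single choice of $\xi$ makes the mass renormalization independent of $f$ through three loops}. The dependence returns at four loops unless $\sY^{\beta}=6\sC^{\beta}$. For $k_{0}=\Lambda$, it is the $j=0$ term of Eq.~\eqref{quadratic}, with $a_{0}=0$ and $b_{0}=(\sY^{\beta}-6\sC^{\beta})/(96\pi^{2})$. The spin two term is now non-zero already at one loop, but it is common to all $f(R)$ theories.

For the Standard Model, keeping only the top Yukawa coupling,
\begin{align}
\sY^{\beta}-6\sC^{\beta}=3\dot y_{t}^{2}-\tfrac92\dot g_{2}^{2}-\tfrac32\dot g_{Y}^{2}~.
\end{align}
As an illustration, take the Starobinsky value $M_{0}\simeq3\times10^{13}$ GeV and ignore couplings and logarithms. The $M_{0}^{4}$ term then corresponds to a mass $M_{0}^{2}/(16\pi^{2}\mP)\sim10^{6}$ GeV for minimal coupling. For conformal coupling it corresponds to $M_{0}^{2}/[(16\pi^{2})^{2}\mP]\sim10^{4}$ GeV.

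\section{Concluding Remarks}

The absence of an additive gravitational mass in \cite{MNP,Chakraborty} is special to minimal coupling at one loop, where a diagram with a graviton contains no interaction that breaks the shift symmetry. We have computed the first term in which gravity and the matter interactions act together, for general matter and general higher curvature gravity. The sum rule \eqref{sumrule} shows that interacting scalars with a stable potential cannot be insensitive to the spin two and spin zero sectors at the same time. Softly broken conformal symmetry remains possible, but its cancellation condition must include Eq.~\eqref{result}, and so it depends on the theory of gravity. Within the $f(R)$ class, conformal coupling keeps the condition independent of $f$ through three loops.

These results are perturbative. Apart from the completeness of Eq.~\eqref{minimal} at two loops, they concern the first order in $G$. Higher orders are suppressed by powers of the gravitational damping scale over $4\pi\mP$. We have also assumed that the matter action \eqref{matter} is valid up to that scale. If the matter sector is modified there too, Eq.~\eqref{master} must be evaluated with the kernels of the modified theory.

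\appendix
\section*{Appendices}

\section{Matter loops at quadratic order in the gravitational perturbation}\label{appA}

We evaluate the one loop determinants on the background \eqref{response}, keeping terms of order $\phi^{2}h^{2}$. In this appendix $\xi=\xi_{c}+\eta$. The form factors of free fields with constant masses are known \cite{Dalvit,GorbarShapiro,Franchino}. Here we also need the position dependence of the masses, the mixing of scalars with vectors, and the dependence on $d$.

For $\Delta=-\nabla^{2}+U$, with bundle curvature $\Omega_{ab}$, the part of the heat trace quadratic in the curvatures is \cite{BV,CZ}
\begin{align}
\Tr e^{-\tau\Delta}\Big|_{2}=\frac{\tau^{2}}{(4\pi\tau)^{d/2}}\tr\Big[w_{1}R_{ab}R^{ab}+w_{2}R^{2}+w_{3}RU+w_{4}U^{2}+w_{5}\Omega_{ab}\Omega^{ab}\Big]~.
\end{align}
With $z=\tau k^{2}$ and $w(z)=\int_{0}^{1}dx\,e^{-x(1-x)z}$, the form factors are
\begin{gather}
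w_{1}=\frac{1}{6z}+\frac{w-1}{z^{2}}~,\qquad w_{2}=\frac{w}{32}+\frac{w}{8z}-\frac{7}{48z}-\frac{w-1}{8z^{2}}~,
\nonumber\\
w_{3}=-\frac w4-\frac{w-1}{2z}~,\qquad w_{4}=\frac w2~,\qquad w_{5}=-\frac{w-1}{2z}~.
\end{gather}
We insert this into $\Gamma[\Delta]=\frac12\Tr\ln\Delta=-\frac12\int(d\tau/\tau)\Tr e^{-\tau\Delta}$. Pure powers of $\tau$ are scaleless and drop out. In particular, the terms linear in the curvatures drop out, so $U$ is needed only to first order in $h$. The remaining integrals are
\begin{align}
I_{n}=\int_{0}^{\infty}\frac{\tau\,d\tau}{(4\pi\tau)^{d/2}}\,z^{n}w(z)=\frac{(k^{2})^{-\epsilon}}{(4\pi)^{d/2}}\frac{\Gamma(\epsilon+n)\,\Gamma(1-\epsilon-n)^{2}}{\Gamma(2-2\epsilon-2n)}~.
\end{align}
They obey $I_{0}=\cB$ and $I_{n+1}=-2(d-3-2n)I_{n}$. Hence $I_{1}=-2(d-3)\cB$ and $I_{-1}=-\cB/[2(d-1)]$.

Split $U=M^{2}+E+\delta U$. Here $M^{2}$ is constant and of order $\phi^{2}$, $E$ is the curvature term at $\phi=0$, and $\delta U$ is linear in $s$. The term of the heat trace linear in $M^{2}$ is $-\tau\Tr(M^{2}e^{-\tau\Delta})$, evaluated with $\Delta$ at $\phi=0$. That operator is diagonal in flavour in a basis where $\xi$ is diagonal, so $M^{2}$ need not commute with $\xi$. Performing the $\tau$ integrals and using Eq.~\eqref{curv}, we obtain
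\begin{align}\label{general}
\Gamma[\Delta]={}&\frac{\cB}{2}\tr M^{2}\left[-\frac{H}{8(d-1)}+p_{0}\cR+\frac{1}{k^{2}}\Big(\frac{d-4}{2}RE-(d-3)E^{2}-\frac12\Omega_{ab}\Omega^{ab}\Big)\right]
\nonumber\\
&-\frac{\cB}{2}\tr\big[\delta U(E-\xi_{c}R)\big]-\frac{\cB}{4}\tr\delta U^{2}~,
\end{align}
where
\begin{align}
p_{0}=-\frac{d}{8(d-1)^{2}}-\frac{d^{2}-6d+4}{16(d-1)}=-\xi_{c}\,\frac{d^{2}-5d+2}{4(d-1)}~.
\end{align}
For $E=\xi R$ and $\Omega_{ab}=0$, the coefficient of $\cR$ in the square bracket of the first line is
\begin{align}
p(\xi)=p_{0}+\frac{d-4}{2}\xi-(d-3)\xi^{2}=-\frac{\eta}{d-1}-(d-3)\eta^{2}~.
\end{align}

\paragraph{Quartic couplings.} Here $M^{2}=M_{S}^{2}$, $E=\xi R$ and $\delta U_{AB}=\lambda_{ABCD}\phi^{C}s^{D}$. The term $\delta U^{2}$ is of order $\phi^{4}$. Using $\tr(M_{S}^{2}Z)=\frac12\phi\lambda[Z]\phi$, we find
\begin{align}\label{WS}
W_{S}=\frac{\cB}{2}\,\phi\left[-\frac{\sS}{8(d-1)}H+\Big(\lambda[\eta]\,\xi-\frac{\lambda[\eta]}{2(d-1)}-\frac{d-3}{2}\lambda[\eta^{2}]\Big)\cR\right]\phi~.
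\end{align}
After symmetrization, the first two terms multiplying $\cR$ combine into $\frac12\{\zeta,\lambda[\eta]\}$.

\paragraph{Yukawa couplings.} At second order in the mass, the fermion loop depends only on ${\rm Re}\tr M_{F}^{\dagger}(x)M_{F}(x')=\Phi(x)\sY\Phi(x')$. Parity odd terms vanish, since there is only one independent momentum. It is therefore enough to consider one Majorana fermion with a real mass $m+\delta m$, where $\delta m=-\xi mR/k^{2}$. Squaring the Dirac operator gives $W_{F}=-\frac12\Gamma[\Delta]$, with
\begin{align}
\tr1=4~,\qquad E=\frac R4~,\qquad \tr\Omega_{ab}\Omega^{ab}=-\frac12R_{abcd}R^{abcd}~,\qquad \delta U=2m\,\delta m+\gamma^{a}\partial_{a}\delta m~.
\end{align}
Eq.~\eqref{general} then yields
\begin{align}
W_{F}=-\cB m^{2}\left[\Big(\frac{1}{16}-\frac{1}{8(d-1)}\Big)H+\Big(p(\tfrac14)+\frac{1}{16(d-1)}+\frac{\xi}{2(d-1)}-\frac{\xi^{2}}{2}\Big)\cR\right]~.
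\end{align}
Since $p(\frac14)=-(d+1)/[16(d-1)^{2}]$, the coefficient of $\cR$ inside the bracket is $-\zeta^{2}/2$. Each factor of $\xi$ comes from a different external scalar, so restoring the flavour indices gives
\begin{align}\label{WF}
W_{F}=\frac{\cB}{2}\,\phi\left[-\frac{d-3}{8(d-1)}\sY\,H+\zeta\sY\zeta\,\cR\right]\phi~.
\end{align}

\paragraph{Gauge couplings.} Let $\varphi$ be the scalar fluctuation, and add the gauge fixing term $\frac12(\nabla^{a}A^{r}_{a}+\varphi\cdot T^{r}\Phi)^{2}$. All fluctuation operators are then of Laplace type, with the following data.
\begin{itemize}
\item The vectors have mass matrix $M_{V}^{2}$, with $E=R_{ab}$ and $\tr\Omega_{ab}\Omega^{ab}=-R_{abcd}R^{abcd}$.
\item The ghosts have mass matrix $M_{V}^{2}$ and $E=0$, and they enter with weight $-2$.
\item The scalars have $E=\xi R$, and gain the mass matrix $(T^{r}\Phi)^{A}(T^{r}\Phi)^{B}$.
\item The block of $U$ that mixes vectors with scalars is $-2T^{r}\partial_{a}s$.
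\end{itemize}
The three mass matrices have the same flavour trace, $\Phi\sC\Phi=\phi\sC(1-2\xi R/k^{2})\phi$, and $\sC$ commutes with $\xi$. Hence Eq.~\eqref{general} gives
\begin{align}\label{WV}
W_{V}=\frac{\cB}{2}\,\phi\,\sC\,\big(q_{2}H+q_{0}\cR\big)\phi~,
\end{align}
where
\begin{align}
q_{2}={}&-\frac{d-2+1}{8(d-1)}-\frac{d-3}{4}+\frac12=\frac{9-2d}{8}~,\\
q_{0}={}&(d-2)p_{0}+p(\xi)+\frac{d-4}{2}-\frac{d(d-3)}{4(d-1)}+\frac{1}{2(d-1)}
\nonumber\\
&+2\xi\big[1-(d-2)\xi_{c}+\eta\big]-4\xi^{2}~.
\end{align}
The first line of $q_{0}$ comes from the constant masses, and its last three terms add up to $(d-5)\xi_{c}$. In the second line, the first term comes from the variation of the masses, and $-4\xi^{2}$ comes from the mixing block. Substituting $\xi=\xi_{c}+\eta$ gives
\begin{align}
q_{0}=-(d-1)\eta^{2}-\frac{d-4}{2}\eta-\frac{(d-4)^{2}}{4}\xi_{c}=-(d-1)\Big[\zeta^{2}+(d-3)(\zeta-\eta)^{2}\Big]~.
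\end{align}
Comparing the sum of Eqs.~\eqref{WS}, \eqref{WF} and \eqref{WV} with Eq.~\eqref{W}, we obtain Eqs.~\eqref{X2bare} and \eqref{X0bare}.

\section{The sum rule from four dimensional spectral densities}\label{appB}

In the main text, Eq.~\eqref{sumrule} arose from terms of the form $\epsilon/\epsilon$. We now derive it without continuing the dimension. At $\xi=0$ the background stays constant, and the loops are those of free massive fields.

Let $\hat X_{j}(k^{2})$ be the kernel that replaces $\phi X_{j}\phi$ for one field of mass $m$, before expansion in $m$ and with the cosmological term removed. At $k=0$ both kernels equal the coefficient $\hat X(0)$ of the local term $\frac12\int\!\sqrt gR$. They satisfy
\begin{align}
16\pi^{2}\big[\hat X_{j}(k^{2})-\hat X(0)\big]=c_{j}k^{2}+k^{2}\int_{4m^{2}}^{\infty}dt\,\rho_{j}(t)\left(\frac{1}{t+k^{2}}-\frac1t\right)~,
\end{align}
where the constants $c_{j}$ represent local curvature squared terms. The densities $\rho_{j}$ are the standard two particle sums of the stress tensor. They are the discontinuities of the free field form factors \cite{Franchino}, and for $j=2$ they also give the decay rates of a massive graviton \cite{Allanach}. With $x=m^{2}/t$ and $v=\sqrt{1-4x}$, they are
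\begin{align}
\begin{array}{l|ccc}
 & \text{real scalar} & \text{Majorana fermion} & \text{Proca field}\\ \hline
60\,\rho_{2}/v & 1-8x+16x^{2} & 3-4x-32x^{2} & 13+56x+48x^{2}\\
-12\,\rho_{0}/v & 1+4x+4x^{2} & 2x-8x^{2} & 1-4x+12x^{2}
\end{array}
\end{align}
Set $\rho_{j}=0$ below threshold. Since $\rho_{j}(t)-\rho_{j}(\infty)$ falls as $m^{2}/t$, the term of order $m^{2}$ at large $k$ is $\int_{0}^{k^{2}}[\rho_{j}(t)-\rho_{j}(\infty)]\,dt$. With $\ell=\ln(k^{2}/m^{2})$, the integrals needed at large $k$ are
\begin{align}
\int_{4m^{2}}^{k^{2}}v\,dt-k^{2}\to-2m^{2}(1+\ell)~,\qquad
\int_{4m^{2}}^{k^{2}}vx\,dt\to m^{2}(\ell-2)~,\qquad
\int_{4m^{2}}^{k^{2}}vx^{2}\,dt\to\frac{m^{2}}{6}~.
\end{align}
The coefficients of $m^{2}$ in $16\pi^{2}[\hat X_{j}-\hat X(0)]$ are therefore
\begin{align}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & \text{real scalar} & \text{Majorana fermion} & \text{Proca field}\\ \hline
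j=2 & \frac{5}{18}-\frac{\ell}{6} & -\frac{1}{18}-\frac{\ell}{6} & -\frac{13}{6}+\frac{\ell}{2}\\
j=0 & \frac79-\frac{\ell}{6} & \frac49-\frac{\ell}{6} & -\frac23+\frac{\ell}{2}
\end{array}
\end{align}
The logarithms and the subtraction constant $\hat X(0)$ cancel between the two rows. The differences are $\frac12$, $\frac12$ and $\frac32$, which reproduces Eq.~\eqref{sumrule}.

\end{document}
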